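\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\db}{\bar\partial}
\newcommand{\mass}{\mathbf M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Free}{Free}

\title{Positive currents and almost homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a smooth Mori dream space with a dense orbit of a linear algebraic group, every closed positive current of bidimension $(1,1)$ carried by that orbit is a limit of effective real $1$-cycles. This settles Demailly's approximation problem for curves on all smooth projective spherical varieties and on all almost homogeneous Fano threefolds.
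\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$. Integration over a $p$-dimensional subvariety defines a closed, strongly positive current of bidimension $(p,p)$. Call a current \emph{approximable} if it is a weak limit of linear combinations of such integration currents with nonnegative coefficients. Demailly~\cite{Dem82} raised the following problem, a strengthening of the Hodge conjecture.

\begin{question}
Let $T$ be a closed, strongly positive current of bidimension $(p,p)$ on $X$, whose class is a real linear combination of rational Hodge classes. Is $T$ approximable?
\end{question}

\noindent
Demailly answered this affirmatively for $p=n-1$, and Duval--Sibony~\cite{DuS95} and Guedj~\cite{Gue99} refined his result. Babaee and Huh~\cite{BH17} found a counterexample with $p=2$ on a toric fourfold. Adiprasito and Babaee~\cite{AB19} then found toric counterexamples whenever $2\le p\le n-2$. These examples violate the Hodge index theorem, and so say nothing about $p=1$. The methods for divisors do not apply to curves either, since they depend on local plurisubharmonic potentials.

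We study the case $p=1$ when $X$ is \emph{almost homogeneous}. By this we mean that a connected linear algebraic group $G$ acts on $X$ with a dense orbit $O$. Nothing is assumed about the stabilizer, or about the action on the boundary $X\setminus O$. Such an $X$ is unirational, so the condition on the class of $T$ is automatic. Recall that Fano manifolds~\cite{BCHM} and smooth projective spherical varieties~\cite{Bri07} are Mori dream spaces in the sense of~\cite{HK00}.

\begin{mainthm}
Let $X$ be a smooth almost homogeneous Mori dream space with dense orbit $O$. Every closed positive current of bidimension $(1,1)$ on $X$ that gives no mass to $X\setminus O$ is approximable.
\end{mainthm}

The condition on the boundary cannot be dropped in general, see Example~\ref{ex:K3}. It can be dropped in two cases.

\begin{maincor}
Let $X$ be a smooth projective spherical variety, or an almost homogeneous Fano threefold. Then every closed positive current of bidimension $(1,1)$ on $X$ is approximable.
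\end{maincor}

Together with the results quoted above, this determines the pairs $(n,p)$ with $0<p<n$ for which the Question has a positive answer on all spherical varieties. They are those with $p=1$ or $p=n-1$.

\begin{remark}
The Mori dream hypothesis is only used to locate the cohomology class of $T$. Theorem~\ref{thm:general} is a statement for every almost homogeneous projective manifold. The group action, on the other hand, is essential to the proof, and we obtain no result for manifolds without vector fields.
\end{remark}

The proof first constructs Riemann surfaces mapping holomorphically to the quotient stack $[X/G]$, and then lifts branched covers of them to $X$. For tori, this division of a realization problem into two parts appears in Ranganathan's work on tropical curves~\cite{Ran17}. The lifting uses multivalued solutions of a $\db$-equation. Analytic multifunctions were applied to that equation by Berndtsson and Ransford~\cite{BR86}, and multisections of ample bundles on curves were studied by Campana and Flenner~\cite{CF90}. Here we need estimates that do not depend on the Riemann surface. The reduction to smooth currents combines the duality arguments of Harvey--Lawson~\cite{HL83} and Lamari~\cite{Lam99} with kernels of the kind used by Dinh and Sibony~\cite{DS04}.

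Standard facts about positive currents, including the support theorem and the Skoda--El Mir theorem, can be found in~\cite[Chapter III]{DemBook}.

\subsection*{Terminology}
Riemann surfaces are compact and possibly disconnected. A \emph{cover of degree $N$} is a finite holomorphic map $\Sigma'\to\Sigma$ that has degree $N$ over every component. Maps and forms on $\Sigma$ keep their names when pulled back to $\Sigma'$. The $L^2$ norm $\|\cdot\|$ of a $1$-form on $\Sigma$ needs no metric, and its square is multiplied by $N$ under pullback. We normalize $dd^c$ by $dd^c\log|z|^2=\delta_0$. Constants denoted $C$ may change from line to line, but never depend on a Riemann surface.

\section{Currents, free classes, and twisted maps}

\subsection{Currents}
Let $X$ be an almost homogeneous projective manifold. Fix an equivariant embedding $X\subset\PP(V)$, and replace $G$ by its image in $\GL(V)$. Let $\omega\in c_1(\mathcal O(1))$ be a Fubini--Study form. We use the associated metric, and regard $X$ as isometrically embedded in a Euclidean space $\RR^M$. A positive current $T$ of bidimension $(1,1)$ has trace measure $\sigma_T=T\wedge\omega$ and mass $\mass(T)=\sigma_T(X)$. The approximable currents form a closed convex cone.

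We need a form of Federer's approximation theorem that preserves the boundary.

\begin{lemma}\label{lem:poly}
Let $U\subset\RR^M$ be open. Let $S$ be a $2$-current of finite mass, compactly supported in $U$, whose boundary is a polyhedral chain with rational coefficients. There are polyhedral chains $P_j$ in $U$ with rational coefficients such that $\partial P_j=\partial S$, $P_j\to S$ in the flat norm, and $\mass(P_j)\to\mass(S)$.
\end{lemma}

\begin{proof}
Work in a fixed relatively compact neighborhood of the support. By~\cite[4.1.23]{Fed69}, there is a real polyhedral chain $P$ at flat distance less than $\epsilon$ from $S$, with $\mass(P)\le\mass(S)+\epsilon$. The polyhedral cycle $\partial(S-P)$ has flat norm less than $\epsilon$. By~\cite[4.2.23]{Fed69} it equals $b+\partial P'$, with $b$ and $P'$ polyhedral of mass less than $\epsilon$.

The deformation theorem~\cite[4.2.9]{Fed69} moves $b$ into a fixed finite cubical complex in $U$, through a polyhedral chain of mass $O(\epsilon)$. The resulting cellular cycle has mass $O(\epsilon)$ and is null-homologous. By finite dimensionality it bounds a cellular chain of mass $O(\epsilon)$. Thus a correction of mass $O(\epsilon)$ gives $P$ the required boundary. On a fixed simplicial complex the equation $\partial P=\partial S$ is a rational linear system, so its rational solutions are dense among its real solutions.
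\end{proof}

\subsection{Free classes}
Call a curve class on $X$ \emph{free} if it is the class of the fibers of a smooth projective family of curves $\mathcal C\to B$, with $B$ a connected manifold, under a holomorphic submersion $\mathcal C\to X$. The curves may have any genus. Let $\Free(X)$ be the closed convex cone generated by the free classes in $H^{2n-2}(X,\RR)$. Complete intersections of very ample divisors are free. Since $H^{2,0}(X)=0$, the hard Lefschetz theorem shows that $[\omega^{n-1}]$ is an interior point of $\Free(X)$.

\begin{lemma}\label{lem:reference}
Every rational class in the interior of $\Free(X)$ contains a smooth, strictly positive $(n-1,n-1)$-form $T_0$ that is a weak limit of effective $\QQ$-cycles of the same class.
\end{lemma}

\begin{proof}
Write the class as $c_0[\omega^{n-1}]+\sum c_j\gamma_j$, with $\gamma_j$ free and all coefficients positive and rational. Average the curves of a family representing $\gamma_j$ against a smooth, compactly supported probability measure on $B$. The result is a closed positive form, which is smooth because $\mathcal C\to X$ is a submersion. By Crofton's formula, $\omega^{n-1}$ is an average of linear sections. Each of these averages is a limit of Riemann sums with rational weights of total $1$.
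\end{proof}

\begin{lemma}\label{lem:MDS}
If $X$ is a Mori dream space, then $\Free(X)$ contains every class that is nonnegative on all effective divisors.
\end{lemma}

\begin{proof}
By duality, it suffices to show that a rational divisor class $L$ outside the effective cone, which is closed, is negative on some free class. By~\cite[Proposition 1.11]{HK00}, the $L$-minimal model program gives a birational contraction $X\dashrightarrow X'$ and a fibration $X'\to Y$. The fibers have dimension $d\ge1$ in general, and the transform of $-L$ is relatively ample. There is an open set $U\subset X'$, with complement of codimension at least two, that is identified with an open subset of $X$.

Intersect a general fiber with $d-1$ general very ample divisors. This gives a smooth complete curve in $U$ on which $L$ is negative. As the fiber and the divisors vary, the total space of these curves is an open subset of a bundle of products of projective spaces over $U$. Their class is therefore free.
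\end{proof}

\subsection{Twisted maps and the quotient stack}
Let $H\subset\GL(W)$ be a connected algebraic group with Lie algebra $\mathfrak h$, and let $F\subset\PP(W)$ be an invariant subvariety. Let $A$ be a smooth $\mathfrak h$-valued $(0,1)$-form on a Riemann surface $\Sigma$. There is no integrability condition in dimension one, so $\db-A$ defines a holomorphic structure on the trivial $H$-bundle. Write $W_A$ and $F_A\subset\PP(W_A)$ for the associated bundles. Smoothly, they are products.

A smooth map $\sigma:\Sigma\to F$ is \emph{$A$-holomorphic} if it is a holomorphic section of $F_A$. Equivalently, $\db\sigma=A\cdot\sigma$, where the dot is the infinitesimal action. The pair $(A,\sigma)$ defines a holomorphic map $\Sigma\to[F/H]$.

Fix a Fubini--Study form $\theta$ on $\PP(W)$, and put $\deg\sigma=\int\sigma^*\theta$. The energy identity $\frac12\|d\sigma\|^2=\deg\sigma+\|\db\sigma\|^2$ shows that an $A$-holomorphic map satisfies
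\begin{equation}\label{eq:energy}
\|d\sigma\|^2\le 2\deg\sigma+C\|A\|^2 .
\end{equation}

\subsection{Currents on the boundary}
The hypothesis on $T$ in the Main Theorem excludes the following behavior.

\begin{example}\label{ex:K3}
Let $Y$ be a smooth quartic surface of Picard number less than $20$ in a hyperplane $\Pi\subset\PP^4$. Let $X$ be the blowup of $\PP^4$ along a smooth curve cut out on $Y$ by a quintic. The translations of $\PP^4\setminus\Pi$ act on $X$ with a dense orbit. The Cox ring of $X$ is the extended Rees algebra of a complete intersection, so $X$ is a Mori dream space. Keep the names $Y\subset\Pi$ for the strict transforms. Then
\[
\mathcal O_X(\Pi)|_Y=\mathcal O_Y(-4),\qquad \mathcal O_\Pi(Y)|_Y=\mathcal O_Y(-1).
\]
Let $\kappa$ be a K\"ahler form on $Y$ with class outside $\mathrm{NS}(Y)_\RR$, and let $T$ be its pushforward to $X$.

Suppose effective real cycles converge to $T$. Any limit of their parts not contained in $\Pi$ is a closed positive current supported on $Y$, with nonnegative intersection with $\Pi$. It is therefore zero, and we may assume that the cycles lie in $\Pi$. The same argument inside $\Pi$ lets us assume that they lie in $Y$. Then $[\kappa]\in\mathrm{NS}(Y)_\RR$, a contradiction.
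\end{example}

\section{Proof of the Main Theorem}

We prove the following more general statement.

\begin{theorem}\label{thm:general}
Let $X$ be an almost homogeneous projective manifold with dense orbit $O$. Let $T$ be a closed positive current of bidimension $(1,1)$ that gives no mass to $X\setminus O$. If $[T]\in\Free(X)$, or if $X$ is a Mori dream space, then $T$ is approximable.
\end{theorem}

Here is the plan. A closed positive current is calibrated, so real surfaces that approximate it with nearly the right area are nearly holomorphic. Over $O$, the error $\db f$ of such a surface $f:\Sigma\to X$ is the infinitesimal action of a small $\mathfrak g$-valued form $a$. This fails along the boundary, so we first alter the current there until $f$ can be taken to be exactly holomorphic near $X\setminus O$. The pair $(a,f)$ is then a holomorphic map to $[X/G]$. Its $G$-bundle is usually nontrivial. However, on a branched cover it has a meromorphic trivialization that has few poles and is mostly close to the identity. Applying this trivialization to $f$ gives an algebraic curve.

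Curves are trivial, and surfaces are covered by Demailly's theorem for divisors~\cite[Th\'eor\`eme 1.9]{Dem82}. We therefore assume $n\ge3$ in Steps I--V.

\subsection{Multisections of nearly trivial bundles}
An $L^2$ bound on $A$ gives no control on curvature. The first lemma repairs this by a uniformly small change of metric. Matrices are given the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:gauge}
Let $W$ be a Hermitian vector space and $0<\delta\le\frac12$. There is a constant $C$ with the following property. For any smooth $\End(W)$-valued $(0,1)$-form $A$ on any $\Sigma$, and any $\eta>\|A\|^2$, there is a smooth map $u:\Sigma\to\End(W)$ with $|u|\le\delta$ such that the Chern curvature of the metric $|(1+u)v|^2$ on $W_A$ has $L^1$ norm at most $C\eta$.
\end{lemma}

\begin{proof}
Put $\beta(u)=\db u+(1+u)A$. For $u$ in the Sobolev space $W^{1,2}$ with $|u|\le\delta$, and for smooth matrix functions $\varphi$ with $|\varphi|\le1$, set
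\[
J(u,\varphi)=\operatorname{Re}\,(\beta(u),\db\varphi)_{L^2}+\|\db u\|^2 .
\]
This is convex in $u$ and affine in $\varphi$. Moreover
\[
J(-\delta\varphi,\varphi)\le-\tfrac{\delta}{2}\|\db\varphi\|^2+2\|A\|\,\|\db\varphi\|\le c:=2\|A\|^2/\delta .
\]
Apply the finite dimensional minimax theorem on the convex hull of finitely many functions $\varphi$, with $u$ ranging over $-\delta$ times that hull. It shows that the weakly closed sets $\{u: J(u,\varphi)\le c\}$ have the finite intersection property. The set for $\varphi=0$ is weakly compact, so they have a common point $u$. Integrate by parts and take the supremum over $\varphi$. We find that $\partial\beta(u)$ is a measure, and that
\[
\mass(\partial\beta(u))+\|\db u\|^2\le c .
\]

Smooth $u$ by the heat semigroup of any conformal metric. This preserves $|u|\le\delta$, commutes with $\partial\db$, and does not increase the mass of a measure. The other term $\partial((1+u)A)$ of $\partial\beta(u)$ converges in $L^2$. Hence we may take $u$ smooth, at the cost of replacing $c$ by $2\eta/\delta$.

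Multiplication by $1+u$ identifies $W_A$ with $W_{A'}$, where $A'=\beta(u)(1+u)^{-1}$. The curvature of the constant metric on $W_{A'}$ is bounded pointwise by
\[
C\left(|\partial A'|+|A'|^2\right)\le C\left(|\partial\beta(u)|+|du|^2+|A|^2\right).
\]
By Stokes' theorem $\|\partial u\|=\|\db u\|$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:multi}
Let $F\subset\PP(W)$ be an irreducible $H$-invariant variety of dimension $e\ge1$, and let $F'\subsetneq F$ be an invariant subvariety. Let $Z\subset F$ be compact, with $\int_Z\theta^e<\epsilon\deg F$. There is a constant $C$ with the following property. Let $A$ be a smooth $\mathfrak h$-valued $(0,1)$-form on $\Sigma$, let $\eta>\|A\|^2$, and let $\mu\ge0$ be a smooth $2$-form on $\Sigma$. Then there are a cover $\Sigma'\to\Sigma$, of some degree $N$, and an $A$-holomorphic map $\sigma:\Sigma'\to F$ sending no component into $F'$, such that
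\[
\deg\sigma+\|d\sigma\|^2\le CN\eta,\qquad \int_{\sigma^{-1}(Z)}\mu\le\epsilon N\int_\Sigma\mu .
\]
\end{lemma}

\begin{proof}
We may assume $\mu\neq0$. Choose a continuous function $\psi\ge\mathbf 1_Z$ on $F$, and then $\delta$, so that $\int_F\psi\,((1+u)^*\theta)^e<\epsilon\deg F$ for every matrix $u$ with $|u|\le\delta$. Give $W_A$ the metric of Lemma~\ref{lem:gauge}, and let $\Omega_0$ be the curvature form of $\mathcal O(1)$ on $\PP(W_A)$. In the splitting defined by the Chern connection, $\Omega_0$ is the sum of the vertical form $(1+u)^*\theta$ and a horizontal term bounded by the curvature of $W_A$. Hence there is an area form $\tau$ on $\Sigma$, with rational integral on each component, such that $\int\tau\le C\eta$ and $\Omega=\Omega_0+\tau$ is K\"ahler. By the choice of $\delta$,
\begin{equation}\label{eq:distribution}
\int_{F_A}\psi\,\mu\wedge\Omega^e<\epsilon\deg F\int_\Sigma\mu .
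\end{equation}

For large divisible $l$, the form $l\Omega$ is the curvature of a very ample line bundle. Let $\Omega_l$ be the Fubini--Study form defined by an $L^2$-orthonormal basis of its sections. Tian's theorem~\cite{Tian90} states that $\Omega_l/l\to\Omega$ uniformly. By Crofton's formula, $\Omega_l^e\wedge[F_A]$ is the average of the curves $\Gamma$ cut out on $F_A$ by $e$ members of the linear system. Each such curve has degree $N=l^e\deg F$ over $\Sigma$. For large $l$, inequality~\eqref{eq:distribution} shows that $\int_\Gamma\psi\mu<\epsilon N\int\mu$ on a set of curves of positive measure.

Choose $\Gamma$ general in this set. By Bertini's theorem it is reduced, it is irreducible over each component of $\Sigma$, and none of its components lies in $F'_A$. Let $\Sigma'$ be its normalization, and let $\sigma$ be the tautological section. Topologically, $F_A$ is a product and $\mathcal O(1)$ is pulled back from $F$. Thus $[\Omega_0]^{e+1}\cdot[F_A]=0$, and
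\[
\deg\sigma=l^e\int_{F_A}\Omega_0\wedge(\Omega_0+\tau)^e=Ne\int_\Sigma\tau\le CN\eta .
\]
The bound on the energy follows from~\eqref{eq:energy}.
\end{proof}

Let $G$ act on $\End(V)$ by $g\mapsto g\gamma^{-1}$. For a $\mathfrak g$-valued form $a$, the holomorphic sections of the twisted bundle are the solutions of $\db g=-ga$. These are the holomorphic homomorphisms from $V_a$ to the trivial bundle. A meromorphic section defines an $a$-holomorphic map to $\PP(\End(V)\oplus\CC)$, whose degree is the number of poles, counted with multiplicity.

\begin{proposition}\label{prop:trivial}
For every $\epsilon>0$ there is a constant $C_\epsilon$ with the following property. Let $a$ be a smooth $\mathfrak g$-valued $(0,1)$-form on $\Sigma$, let $\eta>\|a\|^2$, and let $\mu\ge0$ be a smooth $2$-form. There are a cover $\Sigma'\to\Sigma$, of some degree $N$, and a meromorphic solution of $\db g=-ga$ on $\Sigma'$, such that
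\begin{enumerate}
\item $g$ takes values in $G$ outside a finite set,
\item $g$ has at most $C_\epsilon N\eta$ poles, and
\item the set where $|g-1|>\epsilon$ has $\mu$-measure at most $\epsilon N\int_\Sigma\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be the closure of $G$ in $\PP(\End(V)\oplus\CC)$, and let $e=\dim G$. Since $G$ is rational, there is an open immersion $y=(y_1,\dots,y_e):G^\circ\to\CC^e$ of a dense open subset of $G$. Let $\Psi$ be its inverse. Choose a compact set $Q\subset G^\circ$ such that the complement $Z$ of its interior satisfies $\int_Z\theta^e<\frac\epsilon2\deg F$. Choose a smooth function $\chi$ with compact support in $G^\circ$ that equals $1$ on $Q$. Finally, choose $\epsilon'>0$ such that, whenever $\gamma\in Q$ and $\max_j|z_j-y_j(\gamma)|\le2\epsilon'$, we have
\[
z\in y(G^\circ)\quad\text{and}\quad|\Psi(z)^{-1}\gamma-1|\le\epsilon .
\]

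We pass to a cover $e+1$ times, always writing $N$ for the current degree over $\Sigma$. First apply Lemma~\ref{lem:multi} with $F'=F\setminus G$. This gives a solution $g_0$ that satisfies (1), has degree and energy at most $CN\eta$, and takes values in $Q$ outside a set of relative $\mu$-measure at most $\epsilon/2$.

Next we approximate the coordinates of $g_0$ by meromorphic functions. The function $u_j=(\chi y_j)\circ g_0$ is smooth, and $\|du_j\|^2\le CN\eta$. Apply Lemma~\ref{lem:multi} to the translation action of $\GG_a$ on $\PP^1$, with
\[
A=-\db u_j,\qquad F'=\{\infty\},\qquad Z=\{|w|\ge\epsilon'\}.
\]
Here we use a Fubini--Study form that gives $Z$ measure less than $\epsilon/2e$. We obtain a meromorphic solution of $\db w_j=-\db u_j$ with at most $CN\eta$ poles. Then $h_j=u_j+w_j$ is a meromorphic function with the same poles, and $|h_j-u_j|<\epsilon'$ outside a set of relative measure at most $\epsilon/2e$. Do this for $j=1,\dots,e$ in turn.

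After adding general constants of modulus less than $\epsilon'$ to the $h_j$, the map $h=\Psi(h_1,\dots,h_e)$ to $G$ is defined outside a finite set. The entries of the matrix $h^{-1}$ are fixed rational functions of the $h_j$, so they have at most $CN\eta$ poles. Put $g=h^{-1}g_0$. This solves the same equation as $g_0$, and satisfies (1) and (2). Property (3) follows from the choice of $\epsilon'$.
\end{proof}

\subsection{Step I: Smoothing the current}
We claim that $T$ is a weak limit of smooth closed positive forms. Suppose not. By the Hahn--Banach theorem, there is a smooth real $(1,1)$-form $\alpha$ that is nonnegative on all such forms and satisfies $\int\alpha\wedge T<0$. The closed $(n-1,n-1)$-forms include the strictly positive form $\omega^{n-1}$. The Riesz extension theorem therefore gives a positive $(1,1)$-current $\Theta$ that agrees with $\alpha$ on all smooth closed $(n-1,n-1)$-forms. In particular $dd^c\Theta=dd^c\alpha$. Convolve both $\alpha$ and $\Theta$ with a smooth probability measure supported close to the identity of $G$. This preserves their properties and makes $\Theta$ smooth on $O$.

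Let $\nu(y,t)$ be the mass of $\Theta$ in the ball of center $y$ and radius $t$, divided by $t^{2n-2}$. For a positive current with positive $dd^c$ in a coordinate ball, this ratio is increasing in $t$, by Skoda~\cite{Sko82}. Locally this applies to $\Theta+C|z|^2dd^c|z|^2$, so $\nu$ is bounded. It tends to zero with $t$ at every point of $O$. Since $\sigma_T$ is carried by $O$,
\begin{equation}\label{eq:lelong}
\lim_{t\to0}\int_X\nu(y,t)\,d\sigma_T(y)=0 .
\end{equation}

If $K$ is a smooth closed $(n,n)$-form on $X\times X$, then $\mathrm{pr}_{1*}(K\wedge\mathrm{pr}_2^*T)$ is a smooth closed $(n-1,n-1)$-form. Hence
\begin{equation}\label{eq:kernel}
\langle\alpha\otimes T,K\rangle=\langle\Theta\otimes T,K\rangle .
\end{equation}
We apply this to two families of kernels. In homogeneous coordinates, the first is
\[
K_t=\left(dd^c\log\left(|x\wedge y|^2+|t|^2|x|^2|y|^2\right)\right)^n\ge0 .
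\]
By monotone continuity of Monge--Amp\`ere products and King's formula~\cite[III.4 and III.8]{DemBook}, we have $K_t\to[\Delta]+R$ as $t\to0$. Here $\Delta$ is the diagonal, and $R$ is the extension by zero of $K_0$ from the complement of $\Delta$. The current $R$ is the pushforward of a smooth closed positive form on the blowup of $\Delta$, whose exceptional fibers have dimension $n-1$. Therefore $|R|\le C\varrho^{2-2n}$, where $\varrho$ is the distance from $x$ to $y$.

The forms $\mathrm{pr}_{2*}(K_t\wedge\mathrm{pr}_1^*\alpha)$ converge uniformly. To see this, use coordinates $(y,z)$ near $\Delta$, with $z=x-y$, and let $t$ be complex. The $K_t$ are restrictions of one smooth form on the blowup of $\{z=t=0\}$. This blowup is the product of the $y$-chart and the blowup of a point. The coefficients of our forms, and their $y$-derivatives, are thus integrals of fixed smooth forms over the level sets of $t$, which have bounded volume. So the forms are equicontinuous, and their weak convergence is uniform.

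Let $I\in[0,\infty]$ be the mass of $R\wedge(\Theta\otimes T)$ on the complement of $\Delta$. Equation~\eqref{eq:kernel} and Fatou's lemma give
\begin{equation}\label{eq:fatou}
\int\alpha\wedge T+\langle\alpha\otimes T,R\rangle\ge I .
\end{equation}
In particular $I$ is finite.

For the second family, use the K\"ahler identities to write $R=R^{\rm h}+dd^cU$. Here $R^{\rm h}$ is harmonic, and $U$ is a constant multiple of the contraction of the Green potential of $R$ with the K\"ahler form. The form $U$ is smooth off $\Delta$. Since $n\ge3$, the standard bounds for the Green kernel give $|U|\le C\varrho^{4-2n}$ and $|\nabla U|\le C\varrho^{3-2n}$. Let $\chi_t$ be a cutoff function of $\varrho/t$ that vanishes near $\Delta$ and equals $1$ for $\varrho\ge t$. Then
\[
R_t=R^{\rm h}+dd^c(\chi_tU)
\]
is smooth and closed. The difference $R_t-\chi_tR$ is supported in $\{\varrho\le t\}$ and bounded by $Ct^{2-2n}$. Since $\alpha$ is smooth, $\langle\alpha\otimes T,R_t\rangle\to\langle\alpha\otimes T,R\rangle$. On the other hand,
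\[
\langle\Theta\otimes T,R_t\rangle\le I+C\int_X\nu(y,t)\,d\sigma_T(y).
\]
By~\eqref{eq:lelong} and~\eqref{eq:kernel}, $\langle\alpha\otimes T,R\rangle\le I$. Now~\eqref{eq:fatou} gives $\int\alpha\wedge T\ge0$. This contradiction proves the claim.

Smooth positive forms are nonnegative on effective divisors. By Lemma~\ref{lem:MDS}, we therefore have $[T]\in\Free(X)$ under either hypothesis of Theorem~\ref{thm:general}. Let $T_j\to T$ be smooth, closed and positive. For $\epsilon>0$ and large $j$, the form $T_j+\epsilon\omega^{n-1}$ is strictly positive, and its class is interior to $\Free(X)$. Adding a small harmonic form makes this class rational.

We may thus assume that $T$ is smooth and strictly positive, and that it is cohomologous to a form $T_0$ as in Lemma~\ref{lem:reference}.

\subsection{Step II: Changing the current near the boundary}
Choose a nonzero section $s$ of some $\mathcal O(l)$ that vanishes on $X\setminus O$, with $|s|\le1$. We claim that $T$ is a weak limit of smooth closed positive forms, each equal to $T_0$ in a neighborhood of $\{s=0\}$.

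Write $T-T_0=dd^c\Phi$ with $\Phi$ smooth and real. Put $v=\log|s|^2$, so that $dd^cv=-l\omega$ where $s\ne0$. Let $\chi_0:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For large $\Lambda$, put $\chi=\chi_0(v/\Lambda)$. Then
\[
T_0+dd^c(\chi\Phi)=(1-\chi)T_0+\chi T+dd^c\chi\wedge\Phi+d\chi\wedge d^c\Phi-d^c\chi\wedge d\Phi .
\]
To test positivity, multiply by $i\xi\wedge\bar\xi$ for a $(1,0)$-covector $\xi$, and divide by the volume form. The first two terms contribute at least $c|\xi|^2$, with $c>0$ independent of $\Lambda$. The others are supported in the shell $\{-2\Lambda\le v\le-\Lambda\}$. There, for large $\Lambda$, their contribution is at most
\[
C\left(\frac{|\partial v\wedge\xi|^2}{\Lambda^2}+\frac{|\partial v\wedge\xi|\,|\xi|}{\Lambda}+\frac{|\xi|^2}{\Lambda}\right)\le\frac c2|\xi|^2+C'\,\frac{|\partial v\wedge\xi|^2}{\Lambda^2}
\]
in absolute value.

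Let $h$ be a smooth convex function vanishing on $(-\infty,-3]$. The form $dd^c(h(v/\Lambda))\wedge\omega^{n-2}$ contributes
\[
c_n\,h''(v/\Lambda)\,\frac{|\partial v\wedge\xi|^2}{\Lambda^2}+O\!\left(\frac{|\xi|^2}{\Lambda}\right),
\]
where $c_n>0$ depends only on $n$. Fix $h$ with $c_nh''\ge C'$ on $[-2,-1]$. For large $\Lambda$, the smooth closed form
\[
T_\Lambda=T_0+dd^c\left(\chi\Phi+h(v/\Lambda)\,\omega^{n-2}\right)
\]
is then positive. It equals $T_0$ on $\{v<-3\Lambda\}$. As $\Lambda\to\infty$, the functions $\chi$ and $h(v/\Lambda)$ tend boundedly and almost everywhere to the constants $1$ and $h(0)$. Hence $T_\Lambda\to T$.

We replace $T$ by $T_\Lambda$. Let $r$ be a positive multiple of $|s|^2$ such that $T=T_0$ on $\{r<4\}$.

\subsection{Step III: Nearly holomorphic maps}
We construct Riemann surfaces $\Sigma_k$, smooth maps $f_k:\Sigma_k\to X$, and weights $\lambda_k>0$. The map $f_k$ will be holomorphic on $f_k^{-1}\{r<1\}$, and we will have
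\begin{equation}\label{eq:maps}
\lambda_kf_{k*}[\Sigma_k]\to T,\qquad \lambda_k\|df_k\|^2=O(1),\qquad\lambda_k\|\db f_k\|^2\to0 .
\end{equation}

Let $C_k\to T_0$ be effective $\QQ$-cycles in the class of $T_0$. Hodge theory gives $C_k-T_0=dB_k$. The solution operator has order $-1$, so it is compact from measures to $L^1$, and $B_k\to0$ in $L^1$. Choose a smooth function $0\le\chi\le1$, supported in $\{r<4\}$ and equal to $1$ on $\{r\le3\}$. Set
\[
S_k=T+d(\chi B_k)=(1-\chi)T+\chi C_k+d\chi\wedge B_k .
\]
This current is closed, equals $C_k$ on $\{r<3\}$, and tends to $T$. It is the sum of a positive current and a current whose mass tends to zero. Hence $\mass(S_k)\to\int\omega\wedge T$.

Fix $k$. Write $C_k=\frac1m\iota_*[\widetilde C]$, where $\iota:\widetilde C\to X$ is a holomorphic map from a Riemann surface. Choose a regular value $r_0\in(2,3)$ of $r\circ\iota$, and let $\Sigma^\circ=\{r\circ\iota\le r_0\}$. Let $\pi$ be the nearest point retraction onto $X$ from a thin tubular neighborhood in $\RR^M$, and put $U=\pi^{-1}\{r>2\}$.

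Join each boundary curve of $\Sigma^\circ$ to an inscribed polygon by a linear homotopy. This attaches annuli of arbitrarily small area in $U$. Subtract $\frac1m$ times the enlarged bordered surface from $S_k$. The remainder is compactly supported in $U$ and has rational polyhedral boundary. Approximate it by a chain $P$ as in Lemma~\ref{lem:poly}, and triangulate $P$ compatibly with the polygons.

Choose a multiple $m'$ of $m$ such that $m'P$ has integer coefficients. Take $m'/m$ copies of the enlarged bordered surface, together with the oriented triangles of $m'P$, repeated according to multiplicity. The total boundary is zero, so the edges can be glued in oppositely oriented pairs. The result is a closed oriented surface $\Sigma_k$ with a piecewise smooth map to $\RR^M$. Mollify this map on the part where $r\circ\pi>3/2$, and compose with $\pi$ to get a smooth map $f_k$. Put $\lambda_k=1/m'$.

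Mollification changes the current and the area by arbitrarily little, and the Lipschitz constant of $\pi$ is as close to $1$ as we wish. We can therefore arrange that $\lambda_kf_{k*}[\Sigma_k]$ is within flat distance $1/k$ of $S_k$, and that
\[
\lambda_k\operatorname{Area}(f_k)<\mass(S_k)+1/k .
\]
The set $f_k^{-1}\{r<1\}$ lies in the copies of $\Sigma^\circ$, and $f_k=\iota$ on it.

It remains to choose the complex structure. Let $\mathsf g_0$ be a metric on $\Sigma_k$ that is conformal on the copies of $\Sigma^\circ$, and let $\mathsf g_X$ be the metric of $X$. Use the conformal class of $\mathsf g_t=f_k^*\mathsf g_X+t\mathsf g_0$, with $t>0$ small. On $f_k^{-1}\{r<1\}$ this is the original conformal class, so $f_k$ is holomorphic there. Moreover $\frac12\|df_k\|^2$ is at most the area of $\mathsf g_t$, which tends to $\operatorname{Area}(f_k)$ as $t\to0$. For small $t$, the energy identity gives
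\[
\lambda_k\|\db f_k\|^2\le\mass(S_k)+\frac1k-\lambda_k\int f_k^*\omega\longrightarrow0 .
\]
This proves~\eqref{eq:maps}.

\subsection{Step IV: Lifting from the quotient stack}
The infinitesimal action $\mathfrak g\times O\to TO$ is surjective. Choose a smooth complex linear right inverse, and apply it to $\db f_k$ on $f_k^{-1}(O)$. Since $f_k$ is holomorphic over $\{r<1\}$, the result extends by zero to a smooth $\mathfrak g$-valued $(0,1)$-form $a_k$ on $\Sigma_k$. The set $\{r\ge1\}$ is compact in $O$, so
\[
\db f_k=a_k\cdot f_k,\qquad\lambda_k\|a_k\|^2\le C\lambda_k\|\db f_k\|^2\to0 .
\]
Thus $f_k$ is a holomorphic line subbundle of $V_{a_k}$, of degree $-\deg f_k$.

Fix $0<\epsilon<\frac12$, and choose $\eta_k>\|a_k\|^2$ with $\lambda_k\eta_k\to0$. Let $\mu_k$ be the energy density of $f_k$, so that $\int\mu_k=\|df_k\|^2$. Proposition~\ref{prop:trivial} gives a cover $\Sigma_k'$ of degree $N_k$, and a meromorphic homomorphism $g_k$ from $V_{a_k}$ to the trivial bundle on $\Sigma'_k$. Saturating the image of the line subbundle gives a holomorphic map
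\[
f_k'=g_k\cdot f_k:\Sigma_k'\to\PP(V).
\]
Its image lies in $X$, because $g_k$ takes values in $G$ outside a finite set. The bound on the poles of $g_k$ gives
\begin{equation}\label{eq:degree}
\deg f_k'\le N_k\deg f_k+C_\epsilon N_k\eta_k .
\end{equation}

\subsection{Step V: Computing the limit}
Put $\lambda_k'=\lambda_k/N_k$. Then $\lambda_k'f'_{k*}[\Sigma_k']$ is an effective algebraic $1$-cycle, which we now compare with $T$. Below, $o(1)$ refers to $k\to\infty$ with $\epsilon$ fixed. The constant $C$, and the constants implicit in $O(\epsilon)$, depend on neither $k$ nor $\epsilon$.

Let $\Sigma_k''\subset\Sigma_k'$ be the set where $|g_k-1|\le\epsilon$. By~\eqref{eq:energy} and Proposition~\ref{prop:trivial},
\[
\lambda_k'\int_{\Sigma_k''}|dg_k|^2=o(1),\qquad\lambda_k'\int_{\Sigma_k'\setminus\Sigma_k''}\mu_k=O(\epsilon).
\]
On $\Sigma_k''$, viewing both maps as maps to $\RR^M$, we have
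\[
|f_k'-f_k|\le C\epsilon,\qquad|df_k'-df_k|\le C\left(\epsilon|df_k|+|dg_k|\right).
\]
For every smooth $2$-form $\phi$ on $X$ of $C^1$ norm at most $1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:good}
\lambda_k'\int_{\Sigma_k''}\left(f_k'^*\phi-f_k^*\phi\right)=O(\epsilon)+o(1),
\end{equation}
uniformly in $\phi$. Apply this to a fixed multiple of $\omega$, and use~\eqref{eq:degree}. We obtain
\[
\lambda_k'\int_{\Sigma_k'\setminus\Sigma_k''}f_k'^*\omega\le\lambda_k'\int_{\Sigma_k'\setminus\Sigma_k''}f_k^*\omega+O(\epsilon)+o(1)=O(\epsilon)+o(1).
\]
Since $f_k'$ is holomorphic, the left side is its weighted area outside $\Sigma_k''$. So both maps have small area there, and~\eqref{eq:good} holds with $\Sigma_k'$ in place of $\Sigma_k''$. Let $k\to\infty$ and then $\epsilon\to0$. By~\eqref{eq:maps}, a diagonal sequence of the cycles $\lambda_k'f'_{k*}[\Sigma_k']$ converges to $T$. This proves Theorem~\ref{thm:general}, and with it the Main Theorem.\qed

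\subsection{Proof of the Corollary}
Let $T$ be any closed positive current of bidimension $(1,1)$ on $X$. Let $Z^\circ\subset X$ be a smooth, irreducible, locally closed subvariety, with closure $Z$. Let $Y\to Z$ be a resolution obtained by blowing up an ideal cosupported in $Z\setminus Z^\circ$. We first show that $\mathbf 1_{Z^\circ}T$ is the pushforward of a closed positive current on $Y$ carried by $Z^\circ$.

The current $\mathbf 1_{Z^\circ}T$ is closed by the Skoda--El Mir theorem, and it comes from a current on $Z^\circ$ by the support theorem. Choose sections $s_j$ of $\mathcal O_X(l)$ whose restrictions generate the ideal. For $t>0$, the forms
\[
(l+1)\omega+dd^c\log\Big(t+\sum|s_j|^2\Big)
\]
are K\"ahler forms on $X$ in a fixed class. On $Z^\circ$ they converge to a K\"ahler form of $Y$ as $t\to0$. By Fatou's lemma the current has finite mass on $Y$. Its extension by zero is then closed, again by the Skoda--El Mir theorem. If this current on $Y$ is approximable, so is its pushforward.

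Suppose $X$ is spherical. Then $X$ has finitely many $G$-orbits, and each is spherical. For an orbit $Z^\circ$, take $Y$ to be an equivariant resolution. It is a smooth projective spherical variety, so the Main Theorem applies to it. Summing over the orbits shows that $T$ is approximable.

Now suppose $X$ is an almost homogeneous Fano threefold. Stratify it by $O$, smooth open subsets of the boundary divisors, and a closed set of dimension at most one. The Main Theorem handles the first stratum. The part of $T$ on the last is already an effective cycle. By Demailly's theorem for divisors, it remains to show that each invariant prime divisor $S$ has a resolution with $H^{2,0}=0$.

Choose a subgroup $\GG_a$ or $\GG_m$ of $G$ that acts nontrivially. By Rosenlicht's theorem, $\CC(X)=K(t)$, where $K$ is the field of invariants and the group translates or scales $t$. If the valuation of $S$ is trivial on $K$, invariance forces it to be the place $t=0$ or $t=\infty$. Then $\CC(S)=K$, and $S$ is unirational. Otherwise, the restriction of the valuation to $K$ has a residue field of transcendence degree at most one, over which $\CC(S)$ is transcendental. For a valued simple transcendental extension, a transcendental residue field extension is ruled~\cite{Ohm83}. Hence $S$ is ruled. In both cases $H^{2,0}$ vanishes.\qed

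\begin{thebibliography}{99}

\bibitem{AB19} K.~Adiprasito and F.~Babaee, \emph{Convexity of complements of tropical varieties, and approximations of currents}, Math. Ann. 373 (2019).

\bibitem{BH17} F.~Babaee and J.~Huh, \emph{A tropical approach to a generalized Hodge conjecture for positive currents}, Duke Math. J. 166 (2017).

\bibitem{BR86} B.~Berndtsson and T.~J. Ransford, \emph{Analytic multifunctions, the $\bar\partial$-equation, and a proof of the corona theorem}, Pacific J. Math. 124 (1986).

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{Bri07} M.~Brion, \emph{The total coordinate ring of a wonderful variety}, J. Algebra 313 (2007).

\bibitem{CF90} F.~Campana and H.~Flenner, \emph{A characterization of ample vector bundles on a curve}, Math. Ann. 287 (1990).

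\bibitem{Dem82} J.-P. Demailly, \emph{Courants positifs extr\^emaux et conjecture de Hodge}, Invent. Math. 69 (1982).

\bibitem{DemBook} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DS04} T.-C. Dinh and N.~Sibony, \emph{Regularization of currents and entropy}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).

\bibitem{DuS95} J.~Duval and N.~Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. 79 (1995).

\bibitem{Fed69} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Gue99} V.~Guedj, \emph{Approximation of currents on complex manifolds}, Math. Ann. 313 (1999).

\bibitem{HL83} R.~Harvey and H.~B. Lawson, \emph{An intrinsic characterization of K\"ahler manifolds}, Invent. Math. 74 (1983).

\bibitem{HK00} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).

\bibitem{Lam99} A.~Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999).

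\bibitem{Ohm83} J.~Ohm, \emph{The ruled residue theorem for simple transcendental extensions of valued fields}, Proc. Amer. Math. Soc. 89 (1983).

\bibitem{Ran17} D.~Ranganathan, \emph{Superabundant curves and the Artin fan}, Int. Math. Res. Not. (2017).

\bibitem{Sko82} H.~Skoda, \emph{Prolongement des courants, positifs, ferm\'es de masse finie}, Invent. Math. 66 (1982).

\bibitem{Tian90} G.~Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. 32 (1990).

\end{thebibliography}

\end{document}
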